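\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Hypothesis}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\bulk}{\mathrm{bulk}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cpl}{\mathrm{cpl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\CCR}{\mathrm{CCR}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm{b}}}
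\newcommand{\Hb}{H_{0,\mathrm{b}}}
\newcommand{\Hc}{H_{0,\mathrm{b},\mathrm{c}}}
\newcommand{\Hl}{H_{0,\mathrm{b},\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of holography for free fields]{A short proof of the holographic inclusion for free fields on anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotically anti-de Sitter spacetimes, CCR algebras, unique continuation}

\begin{abstract}
For linear Klein-Gordon fields on an asymptotically anti-de Sitter spacetime, Dybalski and Wrochna proved that the algebra of a boundary region contains the bulk algebra of its domain of uniqueness. We give a shorter proof under the same hypotheses. Boundary test functions turn out to define elements of the bulk symplectic space before any completion is taken, and the inclusion then follows from the Hahn-Banach theorem. This also gives a boundary algebra that does not depend on a state.
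\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction, main result}
A Dirichlet solution of the Klein-Gordon equation on an asymptotically anti-de Sitter (aAdS) spacetime $(M,g)$ has a rescaled boundary value on $\p M$ \cite{vasy,wrochna}. If this value vanishes on an open set $O\subset\p M$, the solution may be forced to vanish in part of the bulk, see e.g.~\cite{HS}. The largest open set on which all such solutions vanish is the \emph{domain of uniqueness} $V(O)$.

Dybalski and Wrochna \cite{DW} turned this classical notion into a statement about quantum fields. Their main result is the inclusion
\begin{equation}\label{eq:main}
\mfa_{\bd}(O)\supset\mfa_{\bulk}(V(O))
\end{equation}
between a boundary and a bulk $C^*$-algebra. Both are subalgebras of the Weyl algebra over $\cX^\cpl$, the completion of the bulk symplectic space $\cX$ in the norm given by the covariance $\eta$ of a quasi-free state. Crann and Kang \cite{CK} later used this framework to prove a duality between boundary diamonds and causal wedges in exact AdS.

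The original proof, which is the only one known to us, takes place in $\cX^\cpl$. It extends $\eta$ to a continuous map $\cX^\cpl\to\cX'$, using a theorem on separately continuous bilinear forms. It then attaches to each boundary test function $f$ a vector $\p'f\in\cX^\cpl$ by the Riesz theorem. Finally it compares orthogonal complements, in the manner of \cite{SVW}. Its authors point out that \eqref{eq:main} reflects the density of the range of the transpose of an injective map. They do not argue this way directly because they regard $\p'f$, a source concentrated on $\p M$, as too singular to lie in $\cX$, and they single this out as the main difficulty.

Our observation is that this difficulty is absent: under the hypotheses of \cite{DW},
\begin{equation}\label{eq:key}
\p'f\in\cX.
\end{equation}
A boundary source is indeed not a bulk test function. But elements of $\cX$ are only ever paired with \emph{solutions}, and on solutions a boundary source acts exactly as a suitable bulk test function does. Given \eqref{eq:key}, the Hahn-Banach theorem shows that the $\p'f$ with $\supp f\subset O$ approximate every element of $\cX$ localized in $V(O)$, in every continuous seminorm. The norm given by $\eta$ is one such seminorm, and \eqref{eq:main} follows.

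Thus none of the three steps in $\cX^\cpl$ is needed, and the completion serves only to state the result. We also obtain a state-independent boundary algebra, which was not available in \cite{DW}, and the von Neumann algebraic form of \eqref{eq:main} follows without constructing the Kay-Wald representation.

The tools are classical. Passing from unique continuation to approximation by duality, as both proofs do, goes back to Lax \cite{lax} and Malgrange \cite{malgrange}. A precursor of \eqref{eq:key} is due to Kay and Larkin \cite{KL}: on exact AdS, for special masses and a special class of smearing functions, they identify smeared boundary fields with symplectically smeared bulk fields.

\subsection{Plan of the paper}
Section \ref{sec:abstract} proves the abstract form of \eqref{eq:main}, which is \cite[Thm.~2.2]{DW}. The whole argument consists of Lemma \ref{lem:key} and the two paragraphs proving Theorem \ref{thm:abstract}. Section \ref{sec:AdS} recalls the aAdS setting and deduces \eqref{eq:main}, which is \cite[Thm.~3.7]{DW}. Appendix \ref{app}, which the proof does not need, confirms \eqref{eq:key} independently by an explicit formula.

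\section{Abstract setup}\label{sec:abstract}

\subsection{Notation}
Topological vector spaces are real, and the continuous dual $\cX'$ of $\cX$ carries the weak$^*$ topology, as in \cite{DW}. A \emph{barrel} is a closed, convex, balanced and absorbing set, and $\cX$ is \emph{barreled} if each barrel is a neighborhood of $0$.

For an antisymmetric form $\sigma$ on a vector space $\cZ$, we write $\CCR(\cZ,\sigma)$ for the Weyl $C^*$-algebra. It is generated by unitaries $W(v)$, $v\in\cZ$, with
\[
W(v)W(w)=\mathrm{e}^{-\frac{\mathrm{i}}{2}v\cdot\sigma w}\,W(v+w).
\]
For a subspace $\cZ_0\subset\cZ$, we regard $\CCR(\cZ_0,\sigma)$ as the subalgebra generated by the $W(v)$ with $v\in\cZ_0$.

We use the Hahn-Banach theorem in the following form \cite[Thm.~3.3]{rudin}: a linear functional on a subspace that is bounded by a seminorm $d$ extends to the whole space with the same bound. In particular, for each vector $w$ there is a linear functional $u$ with $|u|\le d$ and $u(w)=d(w)$.

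\subsection{Framework and main result}\label{ss:framework}
The data are those of \cite[Sect.~2.2]{DW}:
\begin{enumerate}
\item a barreled space $\cX$, a symplectic form $\sigma$ on $\cX$, and a subspace $\cX_\bulk\subset\cX$;
\item a topological vector space $\cX_\bd$;
\item a continuous linear map $\p:\cX'\to\cX_\bd'$;
\item a linear map $\eta:\cX\to\cX'$ such that $v\cdot\eta w:=(\eta w)(v)$ is a scalar product, whose norm satisfies $|v\cdot\sigma w|\le\|v\|_\eta\|w\|_\eta$.
\end{enumerate}
The map in (3) is called $\p\restriction\cX'$ in \cite{DW}. By symmetry, the requirement in (4) that $\eta$ take values in $\cX'$ is equivalent to the continuity hypothesis \cite[Hyp.~2.1]{DW}. The remaining assumption is unique continuation.

\begin{assumption}\label{hyp}
Every $u\in\cX'$ with $\p u=0$ vanishes on $\cX_\bulk$.
\end{assumption}

In this setting \eqref{eq:key} is an instance of the elementary fact that weak$^*$ continuous functionals are evaluations.

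\begin{lemma}\label{lem:key}
There is a unique linear map $\p':\cX_\bd\to\cX$ such that
\begin{equation}\label{eq:transpose}
u(\p'f)=(\p u)(f),\qquad u\in\cX',\ f\in\cX_\bd.
\end{equation}
\end{lemma}

\begin{proof}
Fix $f$. By (3) there are $v_1,\dots,v_k\in\cX$ with $|(\p u)(f)|\le\max_j|u(v_j)|$ for all $u\in\cX'$. So $(\p u)(f)$ is a linear function of $(u(v_1),\dots,u(v_k))$, say $\sum_jc_ju(v_j)$, and we set $\p'f=\sum_jc_jv_j$. Uniqueness and linearity hold because $\cX'$ separates points, by (4).
\end{proof}

Let $\cX^\cpl$ be the completion of $\cX$ for $\|\cdot\|_\eta$, and let $\sigma^\cpl$ be the continuous extension of $\sigma$. Writing $\cl$ for closure in $\cX^\cpl$, set
\begin{equation}\label{eq:algebras}
\mfa_\bulk:=\CCR\big(\cX_\bulk^\cl,\sigma^\cpl\big),\qquad
\mfa_\bd:=\CCR\big((\p'\cX_\bd)^\cl,\sigma^\cpl\big).
\end{equation}
These are the algebras of \cite{DW}. Indeed, the vector of $\cX^\cpl$ called $\p'f$ there is determined by having scalar product $(\p\eta v)(f)$ with each $v\in\cX$, and \eqref{eq:transpose} with $u=\eta v$ says that ours has this property.

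\begin{theorem}\label{thm:abstract}
Under Hypothesis \ref{hyp}, every continuous seminorm $p$ on $\cX$ satisfies
\begin{equation}\label{eq:approx}
\inf_{f\in\cX_\bd}p(w-\p'f)=0,\qquad w\in\cX_\bulk.
\end{equation}
In particular, $\mfa_\bd\supset\mfa_\bulk$.
\end{theorem}

\begin{proof}
The distance $d(v):=\inf_fp(v-\p'f)$ is a seminorm. Given $w\in\cX_\bulk$, choose a linear functional $u$ on $\cX$ with $|u|\le d$ and $u(w)=d(w)$. Since $d\le p$, we have $u\in\cX'$. Since $d(\p'f)=0$ for all $f$, \eqref{eq:transpose} gives $\p u=0$. Hence $d(w)=u(w)=0$ by Hypothesis \ref{hyp}, which is \eqref{eq:approx}.

The unit ball of $\|\cdot\|_\eta$ is the intersection of the closed sets $\{v:|(\eta v_1)(v)|\le1\}$ over $\|v_1\|_\eta\le1$. It is therefore a barrel, so we may take $p=\|\cdot\|_\eta$. This gives $\cX_\bulk^\cl\subset(\p'\cX_\bd)^\cl$, and so $\mfa_\bulk\subset\mfa_\bd$.
\end{proof}

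\begin{remark}
Conversely, \eqref{eq:approx} with $p=|u|$ gives back Hypothesis \ref{hyp}. The approximation property is thus equivalent to unique continuation.
\end{remark}

\subsection{Formulation in continuous representations}
Lemma \ref{lem:key} allows us to define two subalgebras of $\cA:=\CCR(\cX,\sigma)$ that do not depend on $\eta$:
\[
\cA_\bulk:=\CCR(\cX_\bulk,\sigma),\qquad \cA_\bd:=\CCR(\p'\cX_\bd,\sigma).
\]
Call a representation $\pi$ of $\cA$ \emph{continuous} if the matrix elements of $\pi(W(v))$ are continuous in $v$, for the topology defined by the continuous seminorms of $\cX$.

\begin{corollary}\label{cor}
Under Hypothesis \ref{hyp}, $\pi(\cA_\bulk)''\subset\pi(\cA_\bd)''$ for every continuous representation $\pi$, where $''$ denotes the bicommutant.
\end{corollary}

\begin{proof}
By \eqref{eq:approx}, each $w\in\cX_\bulk$ is the limit of a net $\p'f_\alpha$ in that topology. Hence $\pi(W(w))$ is the weak limit of the operators $\pi(W(\p'f_\alpha))\in\pi(\cA_\bd)$.
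\end{proof}

For example, let $\omega(W(v))=\exp(-\frac12\|v\|_\eta^2)$ be the quasi-free state on $\CCR(\cX^\cpl,\sigma^\cpl)$. By the Weyl relations, $\omega(W(v_1)W(v)W(v_2))$ is $\|\cdot\|_\eta$-continuous in $v$, so the GNS representation of $\omega$ restricts to a continuous representation of $\cA$. Corollary \ref{cor} therefore contains \cite[Thm.~2.5]{DW}, without the condition on $\dim\ker\sigma^\cpl$ imposed there.

\section{Holography on asymptotically AdS spacetimes}\label{sec:AdS}

Everything before Theorem \ref{thm:main} recalls the setting of \cite[Sect.~3]{DW}, which comes from \cite{vasy,wrochna}. All functions and distributions are real.

\subsection{Setup}
Let $M$ be a manifold with boundary of dimension $n\ge2$, with interior $M^\circ$ and boundary defining function $z$. A Lorentzian metric $g$ on $M^\circ$, of signature $(+,-,\dots,-)$, is aAdS if in a collar $[0,\epsilon)_z\times\p M$
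\begin{equation}\label{eq:metric}
g=z^{-2}(-dz^2+h),
\end{equation}
where the symmetric tensor $h$ is smooth up to $z=0$ and equals there a Lorentzian metric on $\p M$. The global assumptions are:
\begin{itemize}
\item[(TF)] some $t\in C^\infty(M)$ is strictly monotone, with range $\rr$, along every broken null geodesic in the sense of \cite{vasy};
\item[(PT)] $M=\rr_t\times\Sigma$ with $\Sigma$ compact, and the level sets of $t$ are spacelike.
\end{itemize}
For a fixed $\nu>0$ we put
\[
P:=\Box_g+\nu^2-\tfrac{(n-1)^2}{4},\qquad \nu_\pm:=\tfrac{n-1}{2}\pm\nu.
\]

\subsection{Spaces of distributions}\label{ss:spaces}
Let $(\cdot|\cdot)$ be the pairing of $L^2=L^2(M,g)$. The space $H^1_0$ is the first order Sobolev space built from the vector fields that vanish at $\p M$, and $H_0^{-1}\supset L^2$ is its dual. Let $\Diffb^s$ be the differential operators of order at most $s$ generated by the vector fields tangent to $\p M$. For $k=\pm1$ and $s\in\mathbb{N}$, the space $\Hb^{k,s}$ consists of the $u$ with $\Diffb^su\subset H^k_0$, and $\Hb^{-k,-s}$ is its dual. The values $s=\infty$ and $s=-\infty$ stand for the intersection and the union over $s$. The subscripts $\mathrm{c}$ and $\mathrm{loc}$ have their usual meaning, with compact sets allowed to meet $\p M$. The topologies are the usual ones, see \cite[Sect.~2.4]{wrochna}. We abbreviate
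\[
\cT:=\Hc^{-1,\infty}(M),\qquad \cU:=\Hl^{1,-\infty}(M).
\]

As with test functions and distributions, each of the locally convex spaces $\cT$ and $\cU$ is the continuous dual of the other under $(\cdot|\cdot)$. For instance, a continuous functional on $\cU$ depends only on $\chi u$ for some $\chi\in\Cc(M)$. On each $\Hb^{1,-s}$ it is given by an element of $\Hb^{-1,s}$ supported in $\supp\chi$. These elements agree as distributions, so they define one element of $\cT$.

\subsection{Symplectic space}
By \cite[Thm.~1.6]{vasy}, $P$ has Dirichlet retarded and advanced inverses $P_\pm^{-1}:\cT\to\Hl^{1,\infty}(M)$. The bulk symplectic space is
\[
\cX:=\cT\big/P\Hc^{1,\infty}(M),\qquad [F_1]\cdot\sigma[F_2]:=\big(F_1\big|(P_+^{-1}-P_-^{-1})F_2\big),
\]
cf.~\cite[Prop.~3.1]{wrochna}. The form $\sigma$ is non-degenerate: if $P_+^{-1}F=P_-^{-1}F$, this function has compact support, so $[F]=0$. The space $\cX$ is barreled, being a quotient of an inductive limit of Fr\'echet spaces \cite[Ch.~33]{treves}. Its dual is
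\[
\cX'=\{u\in\cU: Pu=0\},\qquad u([F])=(u|F).
\]
For $V\subset M$ open, $\cX_\bulk(V)$ consists of the classes $[F]$ with $F\in\cT$ and $\supp F\subset V$.

By a \emph{covariance} we mean a continuous symmetric map $\eta:\cT\to\cU$ with $P\eta=0$ and $\eta P=0$, such that the induced form on $\cX$ satisfies
\begin{equation}\label{eq:positivity}
v\cdot\eta v\ge0,\qquad |v\cdot\sigma w|^2\le(v\cdot\eta v)(w\cdot\eta w).
\end{equation}

\subsection{Boundary data and the main theorem}
The boundary value in the statement of the theorem is defined through the following classical result. It is \cite[Prop.~3.7]{wrochna}, a variant of \cite[Prop.~8.10]{vasy}, in the form in which \cite{DW} also takes it as input.

\begin{proposition}\label{prop:trace}
Near $\p M$, each $u\in\cU$ with $Pu=0$ can be written as $u=z^{\nu_+}v$ with $v\in C^\infty([0,\epsilon);\cD'(\p M))$. The boundary value $\p_+u:=v(0)\in\cD'(\p M)$ depends continuously on $u$ in the topology of $\cU$.
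\end{proposition}

We pair $\cD'(\p M)$ with test functions using the volume density $d\mu$ of $h|_{z=0}$, and denote this pairing by $\langle\cdot,\cdot\rangle$.

\begin{definition}\label{def:V}
Let $O\subset\p M$ be open. Then $V(O)$ is the largest open subset of $M$ on which all $u\in\cU$ with $Pu=0$ and $(\p_+u)|_O=0$ vanish.
\end{definition}

The algebras $\mfa_\bd(O)$ and $\mfa_\bulk(V)$ are given by \eqref{eq:algebras} with
\[
\cX_\bd=\Cc(O),\qquad \p u=(\p_+u)|_O,\qquad \cX_\bulk=\cX_\bulk(V).
\]

\begin{theorem}\label{thm:main}
For every open set $O\subset\p M$ and every covariance $\eta$,
\[
\mfa_\bd(O)\supset\mfa_\bulk(V(O)).
\]
\end{theorem}

\begin{proof}
We check the assumptions of Theorem \ref{thm:abstract}. Conditions (1) and (2) hold by construction. Condition (4) follows from \eqref{eq:positivity} and the non-degeneracy of $\sigma$.

For (3), let $f\in\Cc(O)$. By Proposition \ref{prop:trace} and the Hahn-Banach theorem, the functional $u\mapsto\langle\p_+u,f\rangle$ extends continuously from the solutions to $\cU$. By Subsection \ref{ss:spaces}, there is then $F_f\in\cT$ with
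\begin{equation}\label{eq:F}
\langle\p_+u,f\rangle=(u|F_f),\qquad u\in\cX'.
\end{equation}
So $\p$ is weak$^*$ continuous, and $\p'f=[F_f]$.

Finally, if $u\in\cX'$ and $\p u=0$, then $u=0$ on $V(O)$ by Definition \ref{def:V}. Hence $(u|F)=0$ for all $F\in\cT$ supported in $V(O)$, which is Hypothesis \ref{hyp}.
\end{proof}

\appendix
\section{Boundary sources as bulk test functions}\label{app}

Here we construct $F_f$ in \eqref{eq:F} by hand. We use only the form $u=z^{\nu_+}v$ that defines $\p_+$, so Theorem \ref{thm:main} can also be proved without the continuity statement in Proposition \ref{prop:trace}. The method is the familiar pairing of the two indicial behaviors through Green's formula, cf.~\cite{GZ,HKLL}.

\begin{proposition}
Let $f\in\Cc(\p M)$ and $N=\lfloor\nu\rfloor$, and let $\chi\in\Cc([0,\epsilon))$ equal $1$ near $0$. There are $f_1,\dots,f_N\in\Cc(\p M)$ such that
\[
\tilde f:=\chi(z)\,z^{\nu_-}(f+zf_1+\dots+z^Nf_N)
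\]
satisfies $P\tilde f\in\cT$, and \eqref{eq:F} holds with $F_f=-\frac1{2\nu}P\tilde f$.
\end{proposition}

\begin{proof}
Put $D=z\p_z$. By \eqref{eq:metric}, in the collar
\[
P=-(D-\nu_+)(D-\nu_-)+zQ,\qquad d\mathrm{vol}_g=z^{-n}a\,dz\,d\mu,
\]
where $Q\in\Diffb^2$, and $a$ is smooth with $a|_{z=0}=1$. Thus for $\varphi\in\Cc(\p M)$,
\[
P(z^{\nu_-+j}\varphi)=j(2\nu-j)\,z^{\nu_-+j}\varphi\quad\text{modulo }z^{\nu_-+j+1}C^\infty.
\]
The coefficient vanishes for $j=0$ and is non-zero for $1\le j\le N$. We can therefore choose $f_1,\dots,f_N$ successively so that $P\tilde f\in z^{\nu_-+N+1}\Cc(M)$. This space is preserved by each $\Diffb^s$, and it lies in $L^2$ because $N+1>\nu$. Hence $P\tilde f\in\cT$.

Let $\theta\in C^\infty(\rr)$ equal $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\theta_\delta=\theta(z/\delta)$. Then $\theta_\delta\tilde f\in\Cc(M^\circ)$, so every solution $u=z^{\nu_+}v$ in $\cU$ satisfies
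\begin{equation}\label{eq:green}
0=\big(u\big|P(\theta_\delta\tilde f)\big)=\big(u\big|\theta_\delta P\tilde f\big)+\big(u\big|[P,\theta_\delta]\tilde f\big).
\end{equation}
For $k\ge1$, the function $D^k\theta_\delta$ is bounded uniformly in $\delta$ and supported in $\{\delta\le z\le2\delta\}$. By dominated convergence, $\theta_\delta P\tilde f\to P\tilde f$ in $\cT$ as $\delta\to0$.

Since $z^{-\nu_-}Pz^{\nu_-}=2\nu D-D^2$ modulo $z\Diffb^2$, we have
\[
[P,\theta_\delta]\tilde f=z^{\nu_-}\big(b_1\,D\theta_\delta+b_2\,D^2\theta_\delta\big),
\]
where $b_1,b_2\in\Cc(M)$ are independent of $\delta$ and $b_1|_{z=0}=2\nu f$. As $\nu_++\nu_--n=-1$, the last term of \eqref{eq:green} equals
\[
\sum_{k=1}^2\int_\delta^{2\delta}\big\langle v(z),(ab_k)(z)\big\rangle\,D^k\theta_\delta\,\frac{dz}{z}.
\]
The brackets are continuous at $z=0$, while $\int D\theta_\delta\,\frac{dz}z=1$ and $\int D^2\theta_\delta\,\frac{dz}z=0$. The sum therefore tends to $2\nu\langle v(0),f\rangle$, and in the limit \eqref{eq:green} reads $0=(u|P\tilde f)+2\nu\langle\p_+u,f\rangle$.
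\end{proof}

For $0<\nu<1$ the formula is simply $\p'f=-\frac1{2\nu}\big[P(\chi z^{\nu_-}f)\big]$. This class need not vanish in $\cX$, because $\chi z^{\nu_-}f$ is not square integrable unless $f=0$.

\end{document}
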